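# A short proof that the winner takes it all

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deijfen and van der Hofstad proved that when two infections with exponential passage times compete on a configuration model with power-law exponent $\tau\in(2,3)$, a random one of them takes almost all vertices, and the number taken by the other converges in distribution. We give a short, self-contained proof. It uses no result on first passage percolation or random graphs, and its only concentration estimate is Chebyshev's inequality. It also replaces the power law by a weaker condition and describes the limit explicitly.

## 1. Introduction

Let $D_1,\dots,D_n$ be independent copies of a positive integer-valued random variable $D$. Give vertex $v$ exactly $d_v=D_v$ half-edges, adding one at vertex $n$ if the total is odd. Match the $L=\sum_v d_v$ half-edges uniformly at random.

Initially vertex 1 has type 1, vertex 2 has type 2, and all other vertices are uninfected. An uninfected vertex acquires type $i$, permanently, at rate $\lambda_i>0$ times the number of edges joining it to vertices of type $i$. Let $N_i(n)$ be the final number of vertices of type $i$.

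Put $m=\mathbb E D$ and $g(h)=\mathbb E[(D\wedge h)^2]$. We assume
$$
D\ge 2,\qquad m<\infty,\qquad \sum_{j\ge0}\frac1{g(2^j)}<\infty. \tag{H}
$$
Let $D^*$ have the size-biased law $\mathbb P(D^*=d)=d\,\mathbb P(D=d)/m$. Let $(B_k)_{k\ge0}$ be a random walk started from a copy of $D$, with increments distributed as $D^*-2$. With independent $\mathrm{Exp}(1)$ variables $\omega_k$, put
$$
V=\sum_{k\ge0}\omega_k/B_k .
$$

**Theorem.** *Assume (H). Then $V$ is almost surely finite, has no atoms, and has support $[0,\infty)$. As $n\to\infty$:*

*(a) $N_1(n)/n$ converges in distribution to $\mathbf 1\{V_1/\lambda_1<V_2/\lambda_2\}$, where $V_1,V_2$ are independent copies of $V$.*

*(b) $\min\{N_1(n),N_2(n)\}$ converges in distribution to an almost surely finite random variable, namely $C(\infty)$ of Section 2.*

Suppose that $D\ge2$ and $\mathbb P(D>x)\asymp x^{-(\tau-1)}$ with $\tau\in(2,3)$. Then $m<\infty$ and $g(h)\ge h^2\,\mathbb P(D>h)\ge c\,h^{3-\tau}$ for large $h$, so (H) holds. Taking $\lambda_1=1$ and $\lambda_2=1/\mu$ gives Theorem 1.1 of Deijfen and van der Hofstad [5] in full, with the same $V_i$.

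### Previous proofs

The proof in [5] rests on the first passage percolation results of Bhamidi, van der Hofstad and Hooghiemstra [3]. It constructs fast paths through vertices of increasing degree, shows that paths avoiding such vertices are slow, and then analyses the loser's exploration. Part (b) is stated there under the stronger assumption $\mathbb P(D>x)\sim c\,x^{-(\tau-1)}$.

The simplest earlier proof that I know of is by van der Hofstad [7], who removes this stronger assumption and also treats general explosive passage times. His proof starts from a coupling of $n^{\gamma}$ exploration steps with branching processes, for some $\gamma>0$, taken from [3]. It establishes an epidemic-curve theorem for one-type first passage percolation. It then shows that the two explorations stay disjoint slightly beyond the first explosion and that the loser becomes non-explosive. Finally it transfers the epidemic curve to the competition and shows that the loser dies out.

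### What is new

We keep the picture of [5, 7]: one type explodes first, and the other then dies out in a deterministic environment. The simplification comes from counting pairings instead of measuring time. On this scale the law of the infected set does not depend on the types or their rates. No transfer from one type to two is needed, and passage times between vertices never appear.

* One dyadic Chebyshev estimate (Lemma 2) leads from a *fixed* number of steps to a *linear* number. It replaces the $n^\gamma$-step coupling, the paths through hubs and the distance estimates.
* The loser's limiting process has explicit rates, and an explicit martingale shows that it dies out (Lemma 1).
* Parts (a) and (b) follow together from one coupling.
* The hypothesis on the degrees is weaker than in [5, 7]. For example, (H) allows $\mathbb P(D>x)\asymp x^{-2}(\log x)^\beta$ with $\beta>0$, for which $g(h)\asymp(\log h)^{1+\beta}$.

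The proof uses the Markov property, so it does not recover the non-exponential cases of [7].

Several ingredients are known, and we reprove what we need of them. Ahlberg, Deijfen and Janson [1] use the same exploration for finite-variance degrees, and also ignore types to bound the number of active half-edges. Lemma 3 is the usual fluid limit [9], on the time scale of Janson and Luczak [8]. The urn embedding is due to Athreya and Karlin [2], and the comparison of explosion times is Rubin's argument (see [4]). The integral in Lemma 1(i) is the classical explosion criterion [6].

## 2. The limit

For $t\ge0$ and $d\ge2$, define
$$
q_d(t)=\mathbb P(D^*=d)\,e^{-(d-2)t},\qquad a(t)=1-\sum_{d\ge2}q_d(t)=1-\mathbb E\,e^{-t(D^*-2)} .
$$
By (H), $g(h)\to\infty$, so $D$ is unbounded. Hence $a$ is positive and increasing on $(0,\infty)$, and there $a'(t)=\sum_d(d-2)q_d(t)<\infty$.

For $\rho>0$, the *loser's process* is the Markov chain $Y(t)=(Z(t),C(t))$ on pairs of nonnegative integers with jumps
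$$
\begin{aligned}
(z,c)&\to(z+d-2,\;c+1)&&\text{at rate }\rho z\,q_d(t)/a(t),\quad d\ge2,\\
(z,c)&\to(z-1,\;c)&&\text{at rate }(1+\rho)z .
\end{aligned}\tag{1}
$$
Here $Z$ will count the loser's unpaired half-edges and $C$ its vertices.

**Lemma 1.**

*(i) $\int_0^1 dt/a(t)<\infty$.*

*(ii) $V$ is almost surely finite, has no atoms, and has support $[0,\infty)$.*

*(iii) Started at time $0$ from any state, $Y$ almost surely stays there for a positive time and reaches $Z=0$ after finitely many jumps.*

*Proof.* (i) Using $1-e^{-t(D-2)}\ge 1-e^{-tD}-2t$ and $1-e^{-u}\ge(u\wedge1)/2$, we get
$$
m\,a(t)=\mathbb E\big[D(1-e^{-t(D-2)})\big]\ge \tfrac12\,t\,g(1/t)-2mt .
$$
This is at least $t\,g(1/t)/4$ for small $t$. The integral of $1/(t\,g(1/t))$ over $[2^{-j-1},2^{-j}]$ is at most $1/g(2^j)$, which is summable.

(ii) Since $\mathbb E e^{-tB_k}\le e^{-2t}(1-a(t))^k$, part (i) gives
$$
\mathbb EV=\sum_{k\ge0}\int_0^\infty\mathbb E e^{-tB_k}\,dt\le\int_0^\infty\frac{e^{-2t}}{a(t)}\,dt<\infty .
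$$
Given the walk and $(\omega_k)_{k\ge K}$, the sum of the first $K\ge1$ terms of $V$ has a positive density on $(0,\infty)$. So $V$ has no atoms. The sum of the remaining terms tends to $0$ as $K\to\infty$, so $V$ charges every open interval in $(0,\infty)$.

(iii) The total jump rate is $z(1+\rho/a(t))$. By (i), the probability of no jump in $[0,\varepsilon]$ tends to $1$ as $\varepsilon\to0$. It therefore suffices to consider the chain started at a time $\varepsilon>0$.

The drift of $Z$ is $(\rho a'/a-1-\rho)Z$. Hence
$$
Z(t)\,e^{(1+\rho)t}\,a(t)^{-\rho},\qquad t\ge\varepsilon,
$$
stopped when $Z$ first exceeds any given level, is a nonnegative martingale. Doob's maximal inequality, which is uniform in that level, shows that the displayed process is almost surely bounded. As $a\le1$, we get $Z(t)=O(e^{-t})$ almost surely. So the jump rates stay bounded and $Z$ reaches $0$ in finite time. ∎

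**The urn.** Start with $D_1$ balls of type 1 and $D_2$ balls of type 2. Repeatedly draw a ball, giving weight $\lambda_i$ to each ball of type $i$, and replace it by $D^*-1$ balls of its type, using a fresh copy of $D^*$. The *state* of a type is the pair (number of its balls, one plus the number of times it has been drawn).

Realize the urn in continuous time by letting each ball of type $i$ be replaced at rate $\lambda_i$. The two types then evolve independently, and they explode at times $V_1/\lambda_1$ and $V_2/\lambda_2$. These times are finite and distinct by Lemma 1(ii). The draws of the urn are the replacements before the first explosion.

Let $\ell$ be the type that explodes later. It is drawn only finitely often, so its state in the urn has a final value $\xi$. Let $\ell_K$ be the type drawn less often in the first $K$ draws (type 2 in a tie), and let $\xi_K$ be its state after those draws. Then, almost surely,
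$$
(\ell_K,\xi_K)=(\ell,\xi)\quad\text{for all large }K. \tag{2}
$$

From now on $Y=(Z,C)$ denotes the loser's process started from $\xi$, with $\rho=\lambda_\ell/\lambda_{3-\ell}$. Its final count $C(\infty)$ is finite by Lemma 1(iii).

## 3. The exploration, ignoring types

Call an unpaired half-edge *active* if its vertex is infected, and give it the type of that vertex. Let each active half-edge of type $i$ fire at rate $\lambda_i$. When it fires, reveal its partner and declare both paired. If the partner's vertex is uninfected, that vertex acquires type $i$.

This is the competition process, because every edge from an infected to an uninfected vertex contains exactly one active half-edge. The unrevealed part of the matching remains uniform. So the successive *steps* are as follows.

> Choose an active half-edge, giving weight $\lambda_i$ to each one of type $i$. Pair it with a uniformly chosen other unpaired half-edge. If the latter is at an uninfected vertex, infect that vertex with the type of the former.

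Let $I_k$ be the set of infected vertices after $k$ steps. The numbers of unpaired and of active half-edges are then
$$
M_k=L-2k,\qquad S_k=\sum_{v\in I_k}d_v-2k. \tag{3}
$$
The exploration ends at the first $k$ with $S_k=0$. Until then, *whatever the types are*, step $k+1$ infects each uninfected vertex $v$ with probability $d_v/(M_k-1)$, and it infects at most one vertex.

To avoid conditioning on survival, we extend $I_k$ to all $k\le L/2$. After the exploration has ended, a fictitious step $k+1$ adds each $v\notin I_k$ independently with probability $\min\{1,d_v/(M_k-1)\}$. We keep the definitions (3). Fictitious steps assign no types.

Write $\mathbb P_n$, $\mathbb E_n$ and $\operatorname{Var}_n$ for conditioning on $D_1,\dots,D_n$. For $v\ge3$,
$$
\mathbb P_n(v\notin I_k)=\prod_{j<k}\Big(1-\frac{d_v}{M_j-1}\Big)_+\le e^{-kd_v/L}. \tag{4}
$$
The events $\{v\notin I_k\}$ have pairwise nonpositive covariances under $\mathbb P_n$, because $1-x-y\le(1-x)(1-y)$ at each real step. Hence, for weights $w_v\in[0,h]$ determined by the degrees,
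$$
X=\sum_{v\in I_k}w_v\quad\text{satisfies}\quad \operatorname{Var}_nX\le h\,\mathbb E_nX. \tag{5}
$$

We write "whp" for "with probability tending to 1 as $n\to\infty$". Note that $L\ge2n$ always, and that $L/n\to m$ in probability. Put
$$
\delta_K=\sum_{i\ge0}\frac1{g(2^iK)},
$$
which tends to $0$ as $K\to\infty$ by (H).

The next lemma is the key estimate. It says that $\sum_{K\le j\le n/K}1/S_j$ is small.

**Lemma 2.** *Fix an integer $K$ with $g(K)\ge128m$. There are deterministic numbers $b_j=b_j(n,K)>0$ such that*
$$
\sum_{K\le j\le n/K}\frac1{b_j}\le64m\,\delta_K,\qquad
\mathbb P\big(S_j<b_j\text{ for some }K\le j\le n/K\big)\le68m\,\delta_K+o(1).
$$

*Proof.* Let $k\in\{K,2K,4K,\dots\}$ with $k\le n/K$, and put $h=h_k=\min\{k,n/k\}$. Thus $h\le k$ and $h^2\le kh\le n$. Set
$$
G=\sum_{v=1}^n(D_v\wedge h)^2,\qquad X=\sum_{v\in I_k}(D_v\wedge h).
$$
The sum $G$ has mean $ng(h)$ and variance at most $nh^2g(h)\le n^2g(h)$. By Chebyshev's inequality, $G\ge ng(h)/2$ except with probability at most $4/g(h)$.

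Suppose that this holds and that $L\le2mn$. By (4) and $kh\le n$,
$$
\mathbb P_n(v\in I_k)\ge\frac{k(D_v\wedge h)}{4mn},\qquad\text{so}\qquad
\mathbb E_nX\ge\frac{kG}{4mn}\ge\frac{k\,g(h)}{8m}.
$$
By (5) and Chebyshev's inequality,
$$
\mathbb P_n\Big(X<\frac{k\,g(h)}{16m}\Big)\le\frac{4h}{\mathbb E_nX}\le\frac{32m}{g(h)} .
$$
Outside this event, for all $k\le j<2k$,
$$
S_j\ge X-4k\ge\frac{k\,g(h)}{32m}=:b_j,
$$
where we used $g(h)\ge g(K)\ge128m$.

The block $k\le j<2k$ thus contributes at most $32m/g(h_k)$ to $\sum1/b_j$. Apart from the single event $\{L>2mn\}$, which has probability $o(1)$, it contributes at most $(4+32m)/g(h_k)\le34m/g(h_k)$ to the failure probability. Finally,
$$
\sum_k\frac1{g(h_k)}\le\sum_k\Big(\frac1{g(k)}+\frac1{g(n/k)}\Big)\le2\delta_K,
$$
since the numbers $n/k$, in increasing order, are at least $K,2K,4K,\dots$. ∎

For the later steps we use the clock
$$
t_k=\tfrac12\log(L/M_k),\qquad \Delta_k=t_{k+1}-t_k .
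$$
Fix $T<\infty$. Uniformly over $t_k\le T$, we have $M_k\ge2ne^{-2T}$ and $\Delta_k=(1+O(1/n))/M_k$.

Let $U_d(k)$ be the number of half-edges at vertices of degree $d$ outside $I_k$, and put
$$
\theta_k=\sum_{d\ge2}\Big|\frac{U_d(k)}{M_k}-q_d(t_k)\Big| .
$$
Since $S_k=M_k-\sum_dU_d(k)$, we also have $|S_k/M_k-a(t_k)|\le\theta_k$.

**Lemma 3.** *For each $T<\infty$, $\max\{\theta_k:t_k\le T\}\to0$ in probability.*

*Proof.* Fix $d$. For a vertex of degree $d$, the product in (4) equals
$$
\exp\Big(-d\sum_{j<k}\Delta_j\big(1+O(1/n)\big)\Big)=e^{-dt_k}+o(1),
$$
uniformly over $t_k\le T$. By (5), $\operatorname{Var}_nU_d(k)\le d^2n$. The law of large numbers for the degrees and Chebyshev's inequality now give
$$
U_d(k)/L-\mathbb P(D^*=d)\,e^{-dt_k}\to0
$$
in probability, for any $k$ determined by the degrees with $t_k\le T$. Since $U_d(k)$ is monotone in $k$, applying this on a fine finite grid of times makes the convergence uniform. Multiplying by $L/M_k=e^{2t_k}$ shows that each term of $\theta_k$ tends to $0$ uniformly.

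The terms with $d>r$ sum to at most
$$
e^{2T}L^{-1}\sum_vd_v\mathbf 1\{d_v>r\}+\mathbb P(D^*>r).
$$
This converges in probability to $(e^{2T}+1)\,\mathbb P(D^*>r)$, which is small for large $r$. ∎

## 4. Proof of the theorem

The statements about $V$ are Lemma 1(ii). Put $\Lambda=\max\{\lambda_1/\lambda_2,\lambda_2/\lambda_1\}$ and fix $\eta\in(0,1)$. By Lemma 1(iii), we can choose $T,R\ge1$ with
$$
me^{-2T}<\eta,\qquad \mathbb P\big(\sup\nolimits_tZ(t)\le R,\ Z(T)=0\big)>1-\eta .
$$
Then choose $K$ so large that $g(K)\ge128m$ and each of
$$
\mathbb P\big((\ell_K,\xi_K)\ne(\ell,\xi)\big),\qquad
\mathbb P\big(Y\text{ jumps during }[0,1/K]\big),\qquad
68m(\Lambda+2)R\,\delta_K
$$
is less than $\eta$. This is possible by (2) and Lemma 1(iii). These constants stay fixed as $n\to\infty$.

Let $\hat\ell$ be the type with fewer vertices after $K$ steps of the exploration (type 2 in a tie). For $k\ge K$, let $Y_k=(Z_k,C_k)$ record the numbers of active half-edges and of vertices of type $\hat\ell$ after $k$ steps. If the exploration ends, $Y_k$ stays constant from then on.

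### Stage 1: the first $K$ steps follow the urn

During these steps at most $K+2$ vertices are infected. So, by the law of large numbers, the conditional probability that a given step infects a new vertex of degree $d$ tends to $\mathbb P(D^*=d)$. Such a step replaces the chosen active half-edge by $d-1$ others of its type.

These limiting probabilities sum to $1$. Hence the first $K$ steps converge in total variation to the first $K$ draws of the urn. In particular, whp the exploration survives these steps, and $(\hat\ell,Y_K)$ converges in total variation to $(\ell_K,\xi_K)$.

Given the degrees and these $K$ steps, let $\hat Y=(\hat Z,\hat C)$ be a loser's process started at time $0$ from $Y_K$, with $\rho=\lambda_{\hat\ell}/\lambda_{3-\hat\ell}$. Then
$$
d_{\mathrm{TV}}\big((\hat\ell,\hat Y),(\ell,Y)\big)\le\eta+o(1). \tag{6}
$$
Therefore, except with probability at most $3\eta+o(1)$,
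$$
\sup\nolimits_t\hat Z(t)\le R,\qquad \hat Z(T)=0,\qquad \hat Y\text{ is constant on }[0,1/K]. \tag{7}
$$

### Stage 2: the loser is idle until step $k_0=\lfloor n/K\rfloor$

Step $k+1$ changes $Y_k$ only if one of the two half-edges it pairs is active of type $\hat\ell$. While the exploration is running, this has conditional probability at most
$$
\frac{\Lambda Z_k}{S_k}+\frac{Z_k}{M_k-1}\le\frac{(\Lambda+2)Z_k}{S_k}.
$$
Apply Lemma 2 and sum over the step at which the first change occurs. The probability that $Z_K\le R$, but that by step $k_0$ the exploration has ended or $Y_k$ has changed, is at most
$$
68m\,\delta_K+(\Lambda+2)R\cdot64m\,\delta_K+o(1)\le2\eta+o(1).
$$

Since $L\ge2n$, we have $t_{k_0}\le-\frac12\log(1-1/K)\le1/K$. So, except with probability at most $5\eta+o(1)$, property (7) holds, the exploration is still running at step $k_0$, and
$$
Y_{k_0}=\hat Y(t_{k_0}).
$$
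Also, whp $t_{k_0}\ge k_0/L\ge\varepsilon:=1/(2mK)$.

### Stage 3: the loser follows the process (1)

Let $k_1$ be the first $k$ with $t_k>T$. By Lemma 3, there are constants $\zeta_n\to0$ such that, whp, every $k\in[k_0,k_1)$ satisfies
$$
t_k\ge\varepsilon\quad\text{and}\quad\theta_k\le\zeta_n. \tag{8}
$$
In that case $S_k\ge(a(\varepsilon)-\zeta_n)M_k$ is at least a positive constant times $n$. So the exploration does not end in this range.

Condition on a history up to a step $k\in[k_0,k_1)$ at which the exploration is running, (8) holds, and $Y_k=(z,c)$ with $z\le R$. The error terms below are uniform over such histories. There are two ways in which $Y_k$ can change.

* A half-edge of type $\hat\ell$ fires. This has probability
$$
\frac{\rho z}{S_k+(\rho-1)z}=\frac{\rho z}{a(t_k)}\,\Delta_k+o(\Delta_k).
$$
Up to an error $o(1)$ in total variation, its partner is at an uninfected vertex of degree $d$ with probability $q_d(t_k)$, and is active of the other type with probability $a(t_k)$. The new state is $(z+d-2,c+1)$ or $(z-1,c)$, respectively. A partner of type $\hat\ell$ has probability $O(1/n)$ and is included in the error.

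* A half-edge of the other type fires, and its partner has type $\hat\ell$. This has probability $z\Delta_k+o(\Delta_k)$. The new state is $(z-1,c)$.

Thus, up to a total error $o(\Delta_k)$, each jump in (1) occurs with probability $\Delta_k$ times its rate at time $t_k$, and otherwise $Y_{k+1}=Y_k$.

The same description holds for $\hat Y(t_{k+1})$ given $\hat Y(t_k)=(z,c)$. Indeed, the vector $(q_d(t)/a(t))_{d\ge2}$ is uniformly continuous in the sum norm on $[\varepsilon,T+1]$. Also, two jumps in $[t_k,t_{k+1}]$ have probability $O(\Delta_k^2)$, because $\sum_dd\,q_d(\varepsilon)<\infty$.

From step $k_0$ on, we may therefore generate the exploration and $\hat Y$ together, coupling $Y_{k+1}$ and $\hat Y(t_{k+1})$ maximally at each step. Since $\sum_{k<k_1}\Delta_k\le T+1$, the probability that they first separate after a history of the above kind is $o(1)$. As long as they agree, (7) guarantees that $Z_k\le R$. Hence, except with probability at most $5\eta+o(1)$, the exploration makes at least $k_1$ real steps and
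$$
Y_{k_1}=\hat Y(t_{k_1})=\big(0,\hat C(\infty)\big).
$$

### Conclusion

On this event, type $\hat\ell$ has no active half-edges left, so $N_{\hat\ell}(n)=\hat C(\infty)$. Every vertex outside $I_{k_1}$ has at least two unpaired half-edges. The number of such vertices is thus at most $M_{k_1}/2\le Le^{-2T}/2$, which is at most $\eta n$ whp.

By (6), we can therefore couple the competition with $(\ell,Y)$ so that, with probability at least $1-6\eta-o(1)$,
$$
N_\ell(n)=C(\infty)\qquad\text{and}\qquad N_{3-\ell}(n)\ge(1-\eta)n-C(\infty).
$$
Since $C(\infty)$ is finite and $\eta$ is arbitrary,
$$
\Big(\frac{N_1(n)}n,\ \min\{N_1(n),N_2(n)\}\Big)\ \xrightarrow{\ d\ }\ \big(\mathbf 1\{\ell=2\},\ C(\infty)\big).
$$
Finally, $\ell=2$ exactly when $V_1/\lambda_1<V_2/\lambda_2$. This proves (a) and (b). ∎

## 5. Remarks

1. Since $V$ has support $[0,\infty)$, each type wins with positive limiting probability, whatever the rates.

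2. We have $\mathbb P(C(\infty)=1)>0$, as observed in [5]. Indeed, with positive probability one type explodes before the other is ever drawn, and then with positive probability every jump of $Y$ is of the second kind in (1).

3. The proof applies unchanged when type $i$ starts from a fixed number $r_i$ of vertices. One starts the corresponding walk and urn population from a sum of $r_i$ independent copies of $D$. This gives parts (a) and (b) of [5, Theorem 1.2].
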